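# Hamiltonian Cycle and Edge Dominating Set in Graphs of Bounded Rank-Width: A Linear Exponent

Claude

*Autonomous unpublished manuscript*

## Abstract

Hamiltonian Cycle and Edge Dominating Set can be solved in time $n^{O(k)}$ on graphs of clique-width $k$. Rank-width can be exponentially smaller than clique-width, and the best known algorithms for graphs of rank-width $r$ take time $n^{2^{O(r)}}$. It has been open whether the exponent must grow exponentially in $r$.

We show that a linear exponent suffices. Given a rank decomposition of width $r$, both problems can be solved in time $2^{2^{O(r)}}\cdot n^{3r+O(1)}$. The same holds for Hamiltonian Path, Longest Path, Longest Cycle, and Path Cover.

The proof resembles in outline a method that Focke et al. developed for generalized dominating sets. A double-counting argument and a dimension bound show that the natural dynamic program distinguishes far too many states. We replace its $2^r$ counters by a compressed vector of checksums that takes only about $n^r$ values.

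## 1 Introduction

Clique-width and rank-width are the two standard extensions of treewidth to dense graphs. Oum and Seymour [19] introduced rank-width and proved that a graph of rank-width $r$ has clique-width between $r$ and $2^{r+1}-1$. The exponential gap does occur [6, 18]. The two parameters therefore lead to the same polynomial-time solvable cases, but the running times may differ greatly.

This matters most for problems where the parameter appears in the exponent of $n$. We consider two classical examples.

- **Hamiltonian Cycle:** decide whether a graph has a cycle through all vertices.
- **Edge Dominating Set:** find a smallest set of edges that shares an endpoint with every edge.

Both are solvable in polynomial time for every fixed clique-width $k$ [8], and both are W[1]-hard with respect to $k$ [10]. Algorithms with running time $n^{O(k)}$ were found by Fomin et al. [11] for Edge Dominating Set, and by Bergougnoux, Kanté, and Kwon [4] for Hamiltonian Cycle. Recently, these bounds were extended to multi-clique-width [3]. For rank-width, the following is, to our knowledge, the best previous result.

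**Theorem 1.1** (Ganian, Hliněný, and Obdržálek [13]; see also [4, 11, 19]). *Given a rank decomposition of width $r$, Hamiltonian Cycle and Edge Dominating Set can be solved in time $n^{2^{O(r)}}$.*

The source of the exponent is easy to see. A cut of rank $r$ divides the vertices on one side into up to $2^r$ classes with equal neighborhoods on the other side. For every class, the algorithms count how many solution edges leave it. The approach of [3] does not remove this cost, since a cut of rank $r$ may need $2^{\Omega(r)}$ complete bipartite graphs to cover its edges.

The known hardness reductions only suggest an exponent linear in $r$. Belmonte and Sau [2] list this gap among their open problems. There was reason to suspect that the larger exponent is the right one: for Independent Set, hardness reductions exploit cuts of rank $r$ much more heavily than is possible for clique-width $r$ [5].

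Our main result is that a linear exponent suffices.

**Theorem 1.2.** *Given an $n$-vertex graph with a rank decomposition of width $r$, we can solve Hamiltonian Cycle, Edge Dominating Set, Hamiltonian Path, Longest Path, Longest Cycle, and Path Cover deterministically in time*
$$2^{2^{O(r)}}\cdot n^{3r+O(1)}.$$

Here, Path Cover asks for the least number of disjoint paths that cover all vertices. A decomposition of width at most $3r+1$ can be computed in time $2^{O(r)}n^{O(1)}$ on graphs of rank-width $r$ [19]. Hence, we obtain time $2^{2^{O(r)}}n^{O(r)}$ even if only the graph is given.

Since rank-width is at most clique-width, an exponent $o(r)$ would also give an exponent $o(k)$ for clique-width. For our two main problems, this would contradict the Exponential-Time Hypothesis [11, 12]. Recent preprints such as [1] report algorithms that go against this hypothesis, so we do not base any claim on it. Remark 4.7 shows unconditionally that the exponent in our compression cannot be lowered.

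We use the rank only to exclude one pattern. A *half-induced matching* of size $h$ in a 0/1 matrix $H$ consists of rows $i_1,\dots,i_h$ and columns $c_1,\dots,c_h$ such that $H[i_p,c_p]=1$ for all $p$, and $H[i_p,c_{p'}]=0$ for all $p>p'$. Call a decomposition *$(k,h)$-bounded* if the adjacency matrix of each of its cuts has at most $k$ distinct rows, at most $k$ distinct columns, and no half-induced matching of size greater than $h$. We assume $k\ge2$ and $h\le k$.

**Theorem 1.3.** *Given an $n$-vertex graph $G$ with a $(k,h)$-bounded decomposition, we can compute the set of all cycle lengths of $G$ and the set of all sizes of maximal matchings of $G$ in time*
$$2^{O(k^2\log k)}\cdot n^{3h+O(1)}.$$

Thus, the number of neighborhood classes does not affect the exponent of $n$.

### 1.1 Organization of this Article

Section 2 explains the ideas and their origins, and Section 3 contains the definitions. In Section 4, we construct the compression and show that it preserves solutions. In Section 5, we give the algorithm and prove Theorems 1.2 and 1.3.

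## 2 Technical Overview

Our approach has parallels with the work of Focke et al. [9] on $(\sigma,\rho)$-sets in graphs of bounded treewidth. They reduce the number of states of a dynamic program in three steps.

1. They count the edges between two partial solutions in two ways and obtain a linear relation between their states.
2. They select a minimal *defining set* of positions and use the relation to bound the remaining freedom.
3. They store compressed weight vectors, with checksums that keep the join operation correct.

For decision problems, they also keep only a representative set of weight vectors. Their relation is a congruence for sets of vertices, and it does not apply to our problems. Our argument has a similar outline, with an inequality between a partial solution and its completion in place of the congruence.

### 2.1 Compressing Weight Vectors

Fix a cut, and let $I$ and $J$ be the neighborhood classes on its two sides. A partial solution needs $a_i$ crossing edges in class $i\in I$, and its completion needs $b_c$ crossing edges in class $c\in J$. By Hall's theorem, these demands can be matched exactly when the totals agree and
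$$a(Y)\le b(\Gamma(Y))\qquad\text{for all }Y\subseteq I,$$
where $\Gamma(Y)$ is the set of classes adjacent to $Y$.

We view each sum $a(Y)$ as a checksum. It has to be known only up to the *slack* of its inequality. For a complete bipartite cut, the total is the only checksum that matters. If the classes form an induced matching, then every $a_i$ is needed exactly.

Double counting shows that the slack of $Y$ is the number of solution edges that enter $\Gamma(Y)$ from outside $Y$. From this we derive our main structural insight: *the checksums of slack at most $\theta$ span a space of dimension at most $h$, once we ignore classes with $O(k\theta)$ edges.* The proof is a quantitative form of the Dulmage–Mendelsohn decomposition [7].

We then choose a defining set of checksums in order of increasing slack and round each of them according to its slack. Roughly speaking, each of the $\log n$ binary digits is needed for only $h$ independent checksums. This leaves about $n^h$ compressed vectors. The right defining set depends on the unknown completion, but there are few enough candidates to try them all.

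Half-induced matchings were related to representative sets by Marx, Sankar, and Schepper [17]. Rounded counters were used by Lampis [16] for approximation schemes on graphs of bounded width. In our setting, rounding causes no error in the answer.

### 2.2 Connectivity and Joins

For connectivity, we use a switching argument as in [4], which goes back to Kotzig [15]. Two cycles that leave the same neighborhood class can be merged. It therefore suffices to record how the classes are linked to each other. When we exchange a partial solution, we protect these links by reserving at most $2k$ crossing edges.

At a join, there may be $n^{k^2}$ ways to distribute the new edges among pairs of classes. We do not enumerate them. Instead, we search through the possible compressed results, using integer programs with at most $k^2$ variables.

## 3 Preliminaries

### 3.1 Basics

We write $\mathbb N=\{0,1,2,\dots\}$. For $a\in\mathbb R^I$ and $Y\subseteq I$, let $a(Y)=\sum_{i\in Y}a_i$. We identify a set $Y\subseteq I$ with its indicator vector, and we compare vectors coordinatewise.

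**Decompositions.** Let $G=(V,E)$ be a simple graph with $n\ge2$ vertices. A *decomposition* of $G$ is a rooted binary tree whose leaves are the vertices of $G$. Every node counts as its own descendant. For a node $t$, let $V_t$ be the set of leaves below $t$. The *cut* of $t$ is $(V_t,V\setminus V_t)$. The *width* of the decomposition is the maximum rank over $\mathbb F_2$ of the adjacency matrix of one of its cuts. The *rank-width* of $G$ is the least width of a decomposition.

Partition $V_t$ into classes of vertices with the same neighbors in $V\setminus V_t$. We call these classes the *types* of $t$ and denote their set by $I_t$. Likewise, let $J_t$ be the partition of $V\setminus V_t$ by neighbors in $V_t$. A class in $I_t$ and a class in $J_t$ are either completely adjacent or not adjacent at all. We record this in a 0/1 matrix $H_t$ with rows $I_t$ and columns $J_t$.

**Fact 3.1.** *A decomposition of width at most $r$, where $r\ge1$, is $(2^r,r)$-bounded.*

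*Proof.* A binary matrix of rank at most $r$ has at most $2^r$ distinct rows and at most $2^r$ distinct columns. A half-induced matching is a triangular submatrix with unit diagonal, so its size is at most the rank. ∎

From now on, we fix a $(k,h)$-bounded decomposition of $G$.

**Compatible vectors.** Let $H$ be a 0/1 matrix with rows $I$ and columns $J$. For $Y\subseteq I$, let $\Gamma(Y)$ be the set of columns with a 1 in some row of $Y$. Vectors $a\in\mathbb N^I$ and $b\in\mathbb N^J$ are *compatible* if some $x\in\mathbb N^{I\times J}$ has row sums $a$, has column sums $b$, and vanishes wherever $H$ does.

Applying Hall's theorem to $a_i$ copies of each row $i$ and $b_c$ copies of each column $c$ gives the following.

**Fact 3.2.** *Vectors $a\in\mathbb N^I$ and $b\in\mathbb N^J$ are compatible if and only if $a(I)=b(J)$ and $a(Y)\le b(\Gamma(Y))$ for all $Y\subseteq I$.*

We also use integer programming in fixed dimension.

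**Theorem 3.3** (Kannan [14]). *Given a system of linear inequalities with $p$ variables and encoding length $L$, we can find an integer solution, or report that none exists, in time $p^{O(p)}L^{O(1)}$.*

### 3.2 Partial Solutions and States

Fix $d\in\{1,2\}$. A *solution* is a multigraph $F$ on $V$ whose edges are copies of edges of $G$ and in which every vertex has degree $0$ or $d$. Let $U(F)$ be its set of vertices of degree $0$.

For $d=1$, a solution is a matching, and it is maximal exactly when $U(F)$ is independent in $G$. For $d=2$, the edges of a solution form disjoint cycles, where two parallel edges count as a cycle.

**Definition 3.4** (partial solution). A *partial solution* $P$ at a node $t$ consists of a set $U\subseteq V_t$ and a multigraph on $V_t\setminus U$ of maximum degree at most $d$, whose edges are copies of edges of $G$. A vertex $v\in V_t\setminus U$ has $d-\deg(v)$ *stubs*. The *weight vector* of $P$ is the vector in $\mathbb N^{I_t}$ that counts the stubs in each type.

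A solution $F$ *restricts* to a partial solution at $t$: keep $U(F)\cap V_t$ and the edges inside $V_t$. A partial solution restricts to descendants in the same way.

A *port* is a pair $(s,i)$ of a node $s$ and a type $i\in I_s$. An edge *uses* $(s,i)$ if it has one end in $i$ and the other end outside $V_s$. In particular, every edge at a vertex $v$ uses the unique port of the leaf $v$. In a partial solution at $t$, a stub at $v$ *uses* all ports $(s,i)$ such that $s$ is a descendant of $t$ and $v\in i$.

The *link graph* $\Lambda(P)$ has as vertices the ports used by the edges and stubs of $P$. Two ports are adjacent if some edge or stub uses both. The ports of $t$ in $\Lambda(P)$ correspond to the support of the weight vector. A component is *closed* if it contains no port of $t$.

**Definition 3.5** (state). The *profile* of a partial solution $P$ at $t$ consists of

- the size of $U$, and whether $U$ is independent in $G$;
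- the set of types of $t$ that meet $U$;
- the support of the weight vector, and its partition into *blocks* by the components of $\Lambda(P)$; and
- the number of closed components of $\Lambda(P)$.

The *state* of $P$ is its profile together with its weight vector.

Every component contains the port of a leaf. Hence, there are at most $2^{O(k\log k)}n^2$ profiles at each node.

A *stage* is a set $\mathcal D$ of nodes that contains all leaves and is closed under taking descendants. For a solution $F$, let $\Lambda_{\mathcal D}(F)$ be the graph on the ports of nodes in $\mathcal D$ that are used by $F$, where two ports are adjacent if some edge uses both. We call $F$ *$\mathcal D$-linked* if this graph has exactly one component. A single cycle is $\mathcal D$-linked for every stage, and enlarging the stage preserves linkedness.

**Lemma 3.6.** *Let $d=2$, and let $F$ be $\mathcal D$-linked, where $\mathcal D$ is the set of all nodes. Then there is a solution $F'$ with $U(F')=U(F)$ whose edges form a single cycle.*

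*Proof.* Assign to each cycle of $F$ the set of ports that it uses. Each such set is connected in $\Lambda_{\mathcal D}(F)$. So $F$ is linked exactly when the intersection graph of these sets is connected.

Suppose that $F$ has at least two cycles. Then two edges $uv$ and $u'v'$ of different cycles use a common port $(t,i)$, say with $u,u'\in i$ and $v,v'\notin V_t$. Since $u$ and $u'$ have the same type, $uv'$ and $u'v$ are edges of $G$. Replacing $uv,u'v'$ by $uv',u'v$ merges the two cycles.

The new pair of edges uses the same ports as the old pair. Indeed, consider a node $s$.

- If $s$ is a descendant of $t$, then the used ports of $s$ are the types of those of $u,u'$ that lie in $V_s$.
- If $V_s$ is disjoint from $V_t$, then they are the types of those of $v,v'$ that lie in $V_s$.
- If $s$ is a proper ancestor of $t$, then $u$ and $u'$ have the same type at $s$. This port is used exactly when $v$ or $v'$ lies outside $V_s$, and no other port of $s$ is used.

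Thus, two port sets are replaced by their union, and the new solution is linked. The claim follows by induction on the number of cycles. ∎

## 4 Structural Insights into Weight Vectors

Throughout this section, $I$ is a set of size $q\le k$. We put $N=2n$, which bounds the total number of stubs, and $K=(k+1)!$.

**Fact 4.1.** *Let $Y_1,\dots,Y_q\subseteq I$ form a basis of $\mathbb Q^I$. Then their determinant has absolute value between $1$ and $q!$. Moreover, if $Y\subseteq I$ and $Y=\sum_j\lambda_jY_j$, then $\sum_j|\lambda_j|\le K$.*

*Proof.* The determinant of a $q\times q$ 0/1 matrix is an integer of absolute value at most $q!$. By Cramer's rule, $|\lambda_j|\le q!$ for every $j$, and $q\cdot q!\le K$. ∎

### 4.1 Bounding the Number of Compressed Vectors

**Definition 4.2** (grid). A *grid* on $I$ consists of sets $Y_1,\dots,Y_q\subseteq I$ that form a basis of $\mathbb Q^I$, of *precisions* $p_1,\dots,p_q$, and of *capacities* $m=(m_i)_{i\in I}$. The precisions and capacities are powers of two between $1$ and $4k(N+1)$. We require that

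- **(G1)** every singleton $\{i\}$ lies in the span of the sets $Y_j$ with $p_j\le m_i$, and
- **(G2)** $\displaystyle\prod_{i\in I}m_i\le(8k^2K)^q\,(N+1)^h\prod_{j=1}^qp_j$.

A vector $a\in\mathbb N^I$ *fits* the grid if $a\le m$. Its *compression* is then
$$\big(\lfloor a(Y_1)/p_1\rfloor,\dots,\lfloor a(Y_q)/p_q\rfloor\big).$$

**Lemma 4.3.** *There are at most $2^{O(k^2)}n$ grids on $I$, and we can list them in time $2^{O(k^2)}n^{O(1)}$. For each grid, the vectors that fit it have at most $2^{O(k^2\log k)}n^h$ different compressions.*

*Proof.* Let $L=1+\log_2(4k(N+1))$. There are at most $2^{k^2}L^{2k}$ candidates for a grid. Since $L^{2k}\le(2k)!\,(\ln2)^{-2k}\,2^L$, this number is at most $2^{O(k^2)}n$. Each candidate can be tested by Gaussian elimination.

Now fix a grid. For $z\in\mathbb Z^q$, define
$$C_z=\{v\in\mathbb R^I : z_jp_j\le v(Y_j)<(z_j+1)p_j\text{ for all }j\}.$$
These cells are pairwise disjoint. By Fact 4.1, each has volume at least $\frac1{q!}\prod_jp_j$.

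By (G1) and Fact 4.1, any two points of one cell differ by at most $Km_i$ in coordinate $i$. So every cell that contains a fitting vector lies in the box $\prod_i[-Km_i,(K+1)m_i]$. Comparing volumes and using (G2), the number of these cells is at most
$$q!\,(2K+1)^q\,\frac{\prod_im_i}{\prod_jp_j}\le q!\,(2K+1)^q(8k^2K)^q(N+1)^h\le 2^{O(k^2\log k)}n^h.\qquad∎$$

### 4.2 Finding a Defining Set of Checksums

Let $H$ be a 0/1 matrix with rows $I$ and columns $J$, where $|J|\le k$. Suppose that $H$ has no half-induced matching of size greater than $h$. The goal of this subsection is the following result.

**Theorem 4.4.** *Let $a\in\mathbb N^I$ and $b\in\mathbb N^J$ be compatible, with $a(I)\le N$. Then there is a grid on $I$ such that*

1. *$m_i\ge a_i+2k$ for all $i\in I$, and*
2. *for every $\Delta\in\mathbb Z^I$ with $|\Delta(Y_j)|<p_j$ for all $j$, the vector $a+\Delta$ is non-negative and compatible with $b$.*

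Fix a matrix $x$ that witnesses the compatibility of $a$ and $b$. We think of $x_{ic}$ as a number of edges between $i$ and $c$. For $Y\subseteq I$, define the *slack*
$$\operatorname{sl}(Y)=b(\Gamma(Y))-a(Y).$$

We count the edges that end in $\Gamma(Y)$ in two ways. There are $b(\Gamma(Y))$ of them, and they include all $a(Y)$ edges that start in $Y$. Therefore,
$$\operatorname{sl}(Y)=\sum_{i\notin Y}\ \sum_{c\in\Gamma(Y)}x_{ic}.\tag{4.1}$$
In particular, $0\le\operatorname{sl}(Y)\le N$ and $\operatorname{sl}(I)=0$.

We also have to keep the coordinates of $a$ non-negative. We therefore define the *tolerance* of a non-empty set $Y$ by
$$\tau(Y)=\begin{cases}\min\{\operatorname{sl}(Y),a_i\}&\text{if }Y=\{i\},\\ \operatorname{sl}(Y)&\text{otherwise.}\end{cases}$$

**Lemma 4.5.** *For every $\theta\ge0$, the sets $Y$ with $\tau(Y)\le\theta$ span a space of dimension at most*
$$h+|\{i\in I:a_i\le k\theta\}|.$$

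*Proof.* Call $i\in I$ *light* if $a_i\le k\theta$, and *heavy* otherwise. As $|J|\le k$, every heavy $i$ has a column $c(i)$ with $x_{i,c(i)}>\theta$. In particular, $H[i,c(i)]=1$. Define a digraph on the heavy elements, with an arc $i\to i'$ whenever $H[i,c(i')]=1$.

First, this digraph has at most $h$ strongly connected components. To see this, order the components so that no arc leads from a later to an earlier one. Choose elements $i_1,i_2,\dots$, one from each component, in this order. Then the rows $i_1,i_2,\dots$ and the columns $c(i_1),c(i_2),\dots$ form a half-induced matching.

Second, suppose that $\operatorname{sl}(Y)\le\theta$. If there were an arc $i\to i'$ with $i\in Y$ and $i'\notin Y$, then $c(i')\in\Gamma(Y)$. By (4.1), we would get $\operatorname{sl}(Y)\ge x_{i',c(i')}>\theta$. So no such arc exists, and the heavy elements of $Y$ form a union of strongly connected components.

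Any other set with $\tau(Y)\le\theta$ is a singleton $\{i\}$ with $a_i\le\theta$, and then $i$ is light. Hence, all sets of tolerance at most $\theta$ lie in the span of the components and the light singletons. ∎

*Proof of Theorem 4.4.* Go through the non-empty subsets of $I$ in order of non-decreasing tolerance. Select a set whenever it is not in the span of the sets selected before. This yields a basis $Y_1,\dots,Y_q$ with tolerances $\tau_1\le\dots\le\tau_q$. It is a defining set in the following sense:
$$\text{every non-empty }Y\subseteq I\text{ lies in the span of the }Y_j\text{ with }\tau_j\le\tau(Y).\tag{4.2}$$

Let $p_j$ be the largest power of two that is at most $1+\tau_j/K$. Let $m_i$ be the least power of two that is at least $a_i+2k$. Then property 1 holds, and
$$p_j-1\le\frac{\tau_j}K,\qquad \tau_j+1\le2Kp_j,\qquad m_i\le4k(a_i+1).\tag{4.3}$$
In particular, all precisions and capacities are at most $4k(N+1)$.

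*Condition (G1).* By (4.2), the singleton $\{i\}$ is spanned by sets $Y_j$ with $\tau_j\le a_i$. These satisfy $p_j\le1+a_i\le m_i$.

*Condition (G2).* Let $\alpha_1\le\dots\le\alpha_q$ be the entries of $a$. For $j>h$, apply Lemma 4.5 with $\theta=\tau_j$. The sets $Y_1,\dots,Y_j$ are independent and have tolerance at most $\theta$. So at least $j-h$ entries of $a$ are at most $k\tau_j$, that is,
$$\alpha_{j-h}\le k\tau_j.$$
This bounds all entries except the at most $h$ largest ones, which are at most $N$. Using (4.3), we get
$$\prod_{i\in I}(a_i+1)\le(N+1)^h\prod_{j>h}(k\tau_j+1)\le(N+1)^h(2kK)^q\prod_{j=1}^qp_j.$$
Together with $m_i\le4k(a_i+1)$, this gives (G2).

*Property 2.* Let $\Delta$ be as in the statement. Since $\Delta$ is integral, $|\Delta(Y_j)|\le p_j-1\le\tau_j/K$. By (4.2) and Fact 4.1,
$$|\Delta(Y)|\le\tau(Y)\qquad\text{for all non-empty }Y\subseteq I.$$
For singletons, this gives $a+\Delta\ge0$. For $Y=I$, it gives $\Delta(I)=0$. For every $Y$, it gives
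$$(a+\Delta)(Y)\le a(Y)+\operatorname{sl}(Y)=b(\Gamma(Y)).$$
By Fact 3.2, the vectors $a+\Delta$ and $b$ are compatible. ∎

### 4.3 Exchanging Partial Solutions

We now translate Theorem 4.4 back to graphs. A node of a stage is *maximal* if it has no parent in the stage.

**Lemma 4.6.** *Let $t$ be a maximal node of a stage $\mathcal D$. Let $F$ be a solution, and let $P$ be its restriction to $t$, with weight vector $a$. Then there is a grid on $I_t$ such that $a$ fits the grid and the following holds.*

*Let $P'$ be a partial solution at $t$ with the same profile as $P$, whose weight vector $a'$ fits the grid and has the same compression as $a$. Then there is a solution $F'$ such that*

1. *$F'$ restricts to $P'$ at $t$;*
2. *inside $V\setminus V_t$, the solutions $F$ and $F'$ have the same edges and the same vertices of degree $0$;*
3. *$|U(F')|=|U(F)|$, and $U(F')$ is independent if $U(F)$ is; and*
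4. *$F'$ is $\mathcal D$-linked if $F$ is.*

*Proof.* Let $X$ be the multiset of edges of $F$ between $V_t$ and $V\setminus V_t$.

*Reserving edges.* Since $t$ is maximal, each node $s\in\mathcal D$ is either a descendant of $t$ or satisfies $V_s\cap V_t=\varnothing$. Call the ports of $s$ *inner* in the first case and *outer* in the second.

The inner ports induce $\Lambda(P)$ in $\Lambda_{\mathcal D}(F)$. Let $\Lambda_{\rm out}$ be the subgraph induced by the outer ports. Only edges of $X$ use ports of both kinds. The outer ports used by such an edge depend only on its end outside $V_t$.

Thus, an edge $uv\in X$ with $u\in V_t$ connects two components: the component of $\Lambda(P)$ given by the block that contains the type of $u$, and the component of $\Lambda_{\rm out}$ that contains the port of the leaf $v$. In this way, $X$ defines a bipartite multigraph $B$ between the blocks of $P$ and the components of $\Lambda_{\rm out}$.

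Suppose that $F$ is $\mathcal D$-linked and $X\ne\varnothing$. Then $\Lambda(P)$ has no closed component, and $B$ is connected. Start with one block, and repeatedly reach a new block by a path of length two in $B$ from a block already reached. This yields a set $R\subseteq X$ of at most $2k$ edges that connects all blocks. In every other case, let $R=\varnothing$.

*Choosing the grid.* Let $a^0\in\mathbb N^{I_t}$ and $b^0\in\mathbb N^{J_t}$ count the ends of the edges of $X\setminus R$ in each class. These vectors are compatible for $H_t$, and $a^0(I_t)\le N$. Take the grid that Theorem 4.4 provides for them. Since $a_i\le a^0_i+2k$ for all $i$, the vector $a$ fits it.

*Constructing $F'$.* Let $P'$ be as in the statement, and put $\Delta=a'-a$. Equality of the compressions gives $|\Delta(Y_j)|<p_j$ for all $j$. Hence, $a^0+\Delta$ is non-negative and compatible with $b^0$. Note that
$$a'=(a-a^0)+(a^0+\Delta),$$
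where $a-a^0$ counts the ends of $R$ in the types of $t$.

Start with $P'$ and the part of $F$ inside $V\setminus V_t$. For each $uv\in R$ with $u\in V_t$, join $v$ to an unused stub of $P'$ in the type of $u$. The remaining stubs are counted by $a^0+\Delta$. By compatibility, we can match them along edges of $G$ to the outer ends of the edges of $X\setminus R$.

Every stub is used once, and every vertex outside $V_t$ keeps its degree. So we obtain a solution $F'$ with properties 1 and 2. Property 3 follows from the first two items of the profile.

*Property 4.* Suppose that $F$ is $\mathcal D$-linked. The graph $\Lambda_{\rm out}$ is the same for $F$ and $F'$.

If $X=\varnothing$, then $a=0$, and the common profile gives $a'=0$. The graphs $\Lambda(P)$ and $\Lambda(P')$ have equally many components, so $F'$ is $\mathcal D$-linked.

Otherwise, $\Lambda(P')$ has no closed component and has the same blocks as $\Lambda(P)$. The edges that replace $R$ connect all blocks. Every component of $\Lambda_{\rm out}$ still meets a crossing edge, and is thereby attached to some block. Again, $F'$ is $\mathcal D$-linked. ∎

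**Remark 4.7.** The exponent $h$ in Lemma 4.3 is optimal for any compression with the guarantee of Theorem 4.4. If $H$ is the $h\times h$ identity matrix, then $a$ and $b$ are compatible only when $a=b$. So all $\binom{N+h}{h}$ vectors of total weight at most $N$ must be distinguished.

## 5 Faster Algorithms on Rank Decompositions

### 5.1 Join Operations on Compressed Vectors

Let $t$ be a node with children $s$ and $s'$. A type of $s$ and a type of $s'$ are either completely adjacent or not adjacent at all. Each of them is contained in a type of $t$.

Fix states at $s$ and $s'$, with weight vectors $a$ and $a'$. A *junction* is a matrix $y\in\mathbb N^{I_s\times I_{s'}}$ that vanishes on non-adjacent pairs, has row sums at most $a$, and has column sums at most $a'$. Subtracting these sums from $a$ and $a'$ gives two *residual vectors*. The *shape* of $y$ consists of the supports of $y$ and of the two residual vectors. There are at most $2^{k^2+2k}$ shapes.

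**Lemma 5.1.** *Let $P$ and $P'$ be partial solutions at $s$ and $s'$, and let $y$ be a junction for their states. Then there is a partial solution at $t$ that restricts to $P$ and $P'$ and has $y_{ii'}$ edges between each pair of types $i,i'$. All such partial solutions have the same state. Its weight vector is an affine function of $y$, and its profile is determined by the profiles of $P$ and $P'$ and the shape of $y$.*

*Proof.* For existence, pair up stubs arbitrarily as prescribed by $y$. The weight of a type of $t$ is the sum of the residual entries of the types of $s$ and $s'$ contained in it.

The new set $U$ is the union of the two old ones. It is independent exactly when both old sets are independent and no two types that they meet are adjacent. This determines the first two items of the profile.

Each old stub becomes a stub or an end of a new edge. In both cases, it uses the same ports below its child as before. So the components of the new link graph arise from $\Lambda(P)$ and $\Lambda(P')$ as follows. Connect $(s,i)$ to $(s',i')$ whenever $y_{ii'}>0$. Connect each port of $s$ or $s'$ with a positive residual entry to the port of $t$ whose type contains it. This determines the last two items of the profile. ∎

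We call the state in Lemma 5.1 the *result* of the junction. It can be computed from the two states and $y$.

**Lemma 5.2.** *Let $\mathcal T_s$ and $\mathcal T_{s'}$ be sets of states of partial solutions at $s$ and $s'$. In time*
$$|\mathcal T_s|\cdot|\mathcal T_{s'}|\cdot2^{O(k^2\log k)}n^{h+O(1)},$$
*we can compute a set $\mathcal T_t$ of at most $2^{O(k^2\log k)}n^{h+3}$ results of junctions between these states, with the following property.*

**(R)** *Let $(\varphi,a)$ be the result of any junction between a state in $\mathcal T_s$ and a state in $\mathcal T_{s'}$. For every grid that $a$ fits, $\mathcal T_t$ contains a state $(\varphi,\tilde a)$ such that $\tilde a$ fits this grid and has the same compression as $a$.*

*Proof.* Iterate over all pairs of states, all shapes, and all grids on $I_t$. The two states and the shape fix the profile of the result.

The following are linear constraints on the at most $k^2$ integer variables $y_{ii'}$:

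- $y$ is a junction of the given shape;
- the resulting weight vector $a$ satisfies $a\le m$; and
- $z_jp_j\le a(Y_j)\le(z_j+1)p_j-1$, for any prescribed values $z_j$.

We list all attainable compressions $(z_1,\dots,z_q)$ one coordinate at a time. For each feasible prefix, try the $N+1$ possible values of the next coordinate, and test feasibility with Theorem 3.3. Every feasible prefix extends to the compression of a fitting vector. By Lemma 4.3, we therefore solve at most $k(N+1)\cdot2^{O(k^2\log k)}n^h$ integer programs. Each takes time $2^{O(k^2\log k)}(\log n)^{O(1)}$, and we obtain one junction for each attainable compression.

For each triple of a profile, a grid, and a compression, keep the first result found. This ensures (R). There are $2^{O(k\log k)}n^2$ profiles, so Lemma 4.3 gives the claimed size and running time. ∎

### 5.2 The Dynamic Program

*Proof of Theorem 1.3.* We run the following algorithm once for $d=1$ and once for $d=2$. At a leaf $t=v$, let $\mathcal T_t$ contain the states of both partial solutions: the one with $U=\{v\}$, and the one with $U=\varnothing$ and $d$ stubs. At every other node, compute $\mathcal T_t$ from the tables of its children by Lemma 5.2.

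At the root, consider the stored states with weight vector zero.

- For $d=1$, report $(n-|U|)/2$ for each such state in which $U$ is independent.
- For $d=2$, report $n-|U|$ for each such state that has exactly one closed component and satisfies $n-|U|\ge3$.

*Running time.* There are $n-1$ joins, and every table has at most $2^{O(k^2\log k)}n^{h+3}$ entries. By Lemma 5.2, the total time is $2^{O(k^2\log k)}n^{3h+O(1)}$.

*Every reported value is correct.* By Lemma 5.1 and induction, every stored state is the state of a partial solution. At the root, a partial solution without stubs is a solution.

For $d=1$, it is a maximal matching if $U$ is independent. For $d=2$, a solution whose link graph has one component can be turned into a single cycle on $n-|U|$ vertices by Lemma 3.6. If $n-|U|\ge3$, this cycle has no parallel edges, so it is a cycle of $G$.

*Every correct value is reported.* Let $F_0$ be a maximal matching (for $d=1$) or a cycle of $G$ (for $d=2$), viewed as a solution. Let $\mathcal D_0$ be the set of leaves. Add the other nodes one by one, children before parents, to obtain stages $\mathcal D_1,\dots,\mathcal D_{n-1}$. We show by induction on $\ell$ that there is a solution $F_\ell$ such that

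- **(a)** $|U(F_\ell)|=|U(F_0)|$;
- **(b)** $U(F_\ell)$ is independent if $d=1$, and $F_\ell$ is $\mathcal D_\ell$-linked if $d=2$; and
- **(c)** for every maximal node $t$ of $\mathcal D_\ell$, the state of the restriction of $F_\ell$ to $t$ lies in $\mathcal T_t$.

This holds for $\ell=0$, as the tables at the leaves are complete.

Suppose that it holds for $\ell$, and let $\mathcal D_{\ell+1}=\mathcal D_\ell\cup\{t\}$. Both children of $t$ are maximal in $\mathcal D_\ell$. By (c) and Lemma 5.1, the state $(\varphi,a)$ of the restriction of $F_\ell$ to $t$ is the result of a junction between stored states. Moreover, for $d=2$, the solution $F_\ell$ is $\mathcal D_{\ell+1}$-linked.

Apply Lemma 4.6 to $F_\ell$, the stage $\mathcal D_{\ell+1}$, and the node $t$. For the resulting grid, property (R) gives a state $(\varphi,\tilde a)\in\mathcal T_t$ such that $\tilde a$ fits the grid and has the same compression as $a$. Let $P'$ be a partial solution with this state, and let $F_{\ell+1}$ be the solution that Lemma 4.6 provides.

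Properties 3 and 4 of that lemma give (a) and (b). Property 1 gives (c) for $t$. By property 2, the restrictions to the other maximal nodes of $\mathcal D_{\ell+1}$ are unchanged, so (c) holds for them as well.

Finally, $\mathcal D_{n-1}$ contains the root. Hence, the state of $F_{n-1}$ is stored there, and the algorithm reports the size of $F_0$. ∎

*Proof of Theorem 1.2.* We may assume $r\ge1$. By Fact 3.1, Theorem 1.3 applies with $k=2^r$ and $h=r$, which gives the claimed running time.

The set of cycle lengths decides Hamiltonian Cycle and Longest Cycle. The minimum size of an edge dominating set equals the minimum size of a maximal matching [20], so we also solve Edge Dominating Set.

For the remaining problems, let $G_p$ arise from $G$ by adding $p$ vertices that are adjacent to all other vertices, where $1\le p\le n$. Place the new vertices in a separate subtree below a new root. The old cut matrices gain only all-ones columns, and the new cuts have rank at most $1$. So this decomposition has width at most $r+1$.

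The graph $G$ has a path on $\ell\ge2$ vertices exactly when $G_1$ has a cycle of length $\ell+1$. This solves Hamiltonian Path and Longest Path. Likewise, at most $p$ disjoint paths cover $G$ exactly when $G_p$ is Hamiltonian. Trying all $p$ solves Path Cover. ∎

## 6 Conclusion

For Hamiltonian Cycle and Edge Dominating Set, passing from clique-width to rank-width changes the exponent of $n$ only by a constant factor. The reason is that the dynamic program needs few checksums at each level of precision, even when a cut has many neighborhood classes.

Our running time still contains a factor that is doubly exponential in $r$ and independent of $n$. It would be interesting to know whether time $n^{r^{O(1)}}$ is possible without such a factor. We also leave the best constant in the exponent open: our tables have about $n^r$ entries, while a join takes time about $n^{3r}$.

Finally, Belmonte and Sau [2] point out the same gap for Max Cut and Chromatic Number. Our argument does not cover these problems, because it relies on the two sides of a cut interacting through a matching along the edges of that cut.
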